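\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cond}[theorem]{Condition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eo}{\mathbf{e}_1}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Dielectric breakdown]{An Erd\H{o}s--R\'enyi law for the breakdown field of a metal-loaded dielectric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a lattice capacitor of width $L$ in dimension $d\geq3$, in which the open edges of a subcritical percolation are perfect conductors. We prove the prediction of Beale and Duxbury that the first insulating edge fails at a field of order $1/(\xi\log L)$, where $\xi$ is the correlation length. For thin capacitors with electrodes of area $A$, this field is asymptotic to $1/(\xi\log A)$.
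\end{abstract}
\maketitle

\section{Definitions and main results}

In its simplest form, the law of Erd\H{o}s and R\'enyi \cite{ER} describes long runs in coin tossing.

\begin{theorem}[Erd\H{o}s--R\'enyi, 1970]
Let $R_n$ be the length of the longest run of successes in $n$ independent trials with success probability $p\in(0,1)$. Then $R_n/\log n\to 1/\log(1/p)$ almost surely.
\end{theorem}

The limit balances the exponential cost of a long run against the number of places where it can occur. Since the work of Duxbury, Beale and Leath \cite{DBL}, the same balance has been used to explain why large samples of a disordered material are weaker than small ones: failure starts at the worst defect, whose size grows logarithmically with the sample. The field at a defect is not a local function of the disorder, however, since it is found by solving an elliptic equation in the whole sample. We prove a law of Erd\H{o}s--R\'enyi type for this field in the standard model of a dielectric loaded with metal particles.

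Fix $d\geq3$ and integers $2\leq H\leq L$, and let
\[
\Lambda=\{0,\dots,H\}\times(\Z/L\Z)^{d-1}.
\]
The layers $\{z_1=0\}$ and $\{z_1=H\}$ are the \emph{electrodes}. Each has $A=L^{d-1}$ vertices, and we call $z_1$ the height of $z$. Every edge of $\Lambda$ not contained in an electrode is open with probability $p$, independently of the others. Open edges are perfect conductors and closed edges are unit capacitors.

We speak of a \emph{short circuit} if an open path joins the electrodes. If there is none, the \emph{potential} $u$ is the minimizer of $\sum_{z\sim z'}(u(z)-u(z'))^2$ among the functions that are constant on open clusters and equal to $z_1$ on the electrodes. It corresponds to an applied field of unit strength. Put
\[
V=\max_{z\sim z'}|u(z)-u(z')|,\qquad E_b=1/V .
\]
If a capacitor fails when its voltage exceeds $1$, then by linearity $E_b$ is the applied field at which the first failure occurs. It is called the (initial) \emph{breakdown field}.

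\subsection{The correlation length}
Consider bond percolation on $\Z^d$ with $0<p<p_c$, and let $K(0)$ be the cluster of the origin. By \cite[Theorems 6.10, 6.14, 6.44 and 6.75]{Gr}, there is $\tau=\tau(p)\in(0,\infty)$ such that
\begin{equation}\label{tau}
\pr[0\leftrightarrow n\eo]=e^{-\tau n+o(n)},\qquad
\pr\big[0\leftrightarrow\partial[-n,n]^d\big]=e^{-\tau n+o(n)},
\end{equation}
and there are $C,c>0$ such that
\begin{equation}\label{size}
\pr[|K(0)|\geq s]\leq Ce^{-cs}.
\end{equation}
The \emph{correlation length} is $\xi=1/\tau$. It diverges as $p\uparrow p_c$. We let $L\to\infty$ with $H=H(L)$, under the following assumption.

\begin{cond}\label{cond}
We have $0<p<p_c$, $H\leq L$, and $\liminf_{L\to\infty}H/\log A>\xi$.
\end{cond}

\noindent The last requirement is the natural one. If $\limsup H/\log A<\xi$, then \eqref{half} below and independence show that a short circuit occurs with probability tending to one.

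\subsection{The Beale--Duxbury prediction}
Beale and Duxbury \cite{BD} argued that breakdown starts in a narrow gap between long metal clusters aligned with the field. This led them to predict
\begin{equation}\label{pred}
E_b\approx\frac{1}{\xi(p)\log L},
\end{equation}
and a failure probability that is exponentially small in the inverse of the applied field. Simulations and scaling arguments for this and related models can be found in \cite{MC,BS,GB} and in the book \cite{CB}.

On the rigorous side, $E_b\leq N/H$, where $N$ is the least number of closed edges on a path between the electrodes. Chayes, Chayes and Durrett \cite{CCD} showed that in the plane the corresponding time constant has the same critical exponent as $1/\xi$. This bound does not see the size effect in \eqref{pred}. We know of no earlier proof of either inequality in \eqref{pred} for $d\geq3$.

The function $u-z_1$ is a corrector in the sense of stochastic homogenization. Moment bounds on correctors go back to \cite{GO,GNO}, and are available for unbounded conductances under moment conditions, see \cite{GQ} and its references. In our model a positive fraction of the conductances is infinite. For such media, qualitative homogenization is studied in \cite{GG,DG}. We prove the quantitative estimates that we need from scratch.

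\subsection{Statement of main result}

\begin{theorem}\label{main}
Let $d\geq3$ and assume Condition \ref{cond}. For every $\gamma>0$, with probability tending to one, there is no short circuit and
\begin{equation}\label{mainbd}
(1-\gamma)\,\xi\log A\;\leq\; \frac1{E_b}\;\leq\;(1+\gamma)\,\xi\log(AH).
\end{equation}
In particular, if $\log H=o(\log L)$, then
\begin{equation}\label{thin}
E_b\,\log A\longrightarrow 1/\xi\qquad\text{in probability}.
\end{equation}
\end{theorem}

For the cube $H=L$, the theorem confines $E_b\,\xi\log L$ asymptotically to the interval $[\frac1d,\frac1{d-1}]$. Thus \eqref{pred} holds throughout the subcritical phase, with constants that do not depend on $p$. The upper bound in \eqref{mainbd} comes from a tail estimate that is uniform in the position of the edge.

\begin{theorem}\label{tail}
Let $d\geq3$ and assume Condition \ref{cond}. For every $\lambda\in(0,1/\xi)$ there is $C=C(d,p,\lambda)$ such that for all large $L$, all edges $\{x,y\}$ of $\Lambda$ and all $0\leq v\leq\sqrt L$,
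\[
\pr\big[\text{no short circuit},\ |u(x)-u(y)|>v\big]\leq Ce^{-\lambda v}.
\]
\end{theorem}

By \eqref{thin} and a union bound, no rate $\lambda>1/\xi$ is possible. The edge that gives the lower bound in \eqref{mainbd} lies within distance $\xi\log A$ of an electrode. Hence, for every shape allowed by Condition \ref{cond}, the largest voltage in that boundary layer is asymptotic to $\xi\log A$. We do not prove that $E_b\log L$ converges for the cube, where defects in the bulk compete with those at the electrodes. Nor do we study the failures that follow the first one.

\subsection{Proof strategy}
We need to control $u$ on events of probability $e^{-S}$, with $S$ of order $\log L$, and to lose no constant factor. Let $g$ be the potential created by charges $\pm1$ at the ends of a given edge. An exact identity expresses the change in the voltage across that edge, when the configuration is altered, as a sum over the altered edges with weights determined by $g$. Talagrand's convex distance inequality provides a typical configuration for which the part of this sum outside the large clusters is $o(S)$. What remains is the total dipole moment of the charges that $g$ places on the large clusters (Proposition \ref{rep}). Each dipole moment is at most the vertical extent of its cluster, and the BK inequality then gives the rate $1/\xi$.

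This argument needs bounds on the corrector in typical configurations. We obtain them from the same identity. As in \cite{GO,GNO}, we estimate the sensitivity of the corrector through a Green function and absorb a small term. The only information on $g$ that we use here holds for every configuration, so infinite conductances cause no difficulty.

For the lower bound we use a version of the defect of \cite{BD}: a long cluster attached to an electrode, facing a short straight needle across one edge. The main point is that almost none of the flux leaving the needle returns to the long cluster (Lemma \ref{block}). The sufficient condition for this is local, so that disjoint blocks give independent trials.

\subsection{Notation}
Constants $C,c>0$ depend only on $d,p$ and on parameters indicated in the statements, and $L$ is always large. We view $\Lambda$ as a subset of the torus $T=(\Z/2L\Z)\times(\Z/L\Z)^{d-1}$, and let $\omega$ be a percolation configuration on all edges of $T$. Distances are graph distances in $T$.

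Each edge $f$ is oriented from $f^-$ to $f^+$ in the positive coordinate direction, and $\nabla\phi(f)=\phi(f^+)-\phi(f^-)$. We write $(\cdot,\cdot)$ for the inner product of edge functions, $\nabla^*$ for the adjoint of $\nabla$, and $\|\cdot\|_r$ for $\ell^r$ norms. The function $a$ is $1$ on edges parallel to $\eo$ and $0$ on the others. With $2^*=2d/(d-2)$, the Sobolev inequality on $T$ reads
\begin{equation}\label{sob}
\|\phi\|_{2^*}\leq C\|\nabla\phi\|_2\qquad\text{if $\phi$ vanishes on at least half of $T$.}
\end{equation}

We treat two problems together. In the \emph{periodic problem} we put $Z=\emptyset$. In the \emph{capacitor} we put $Z=\{z:z_1\notin\{1,\dots,H-1\}\}$, which is more than half of $T$, and we regard all edges with both ends in $Z$ as closed. Let $\cN_0$ be the event that every cluster of the full configuration $\omega$ has fewer than $L/3$ vertices. Put $\cN=\cN_0$ in the periodic problem, and $\cN=\cN_0\cap\{\text{no short circuit}\}$ in the capacitor.

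On $\cN$, the height lifts to an integer valued function on each cluster $K$. Its oscillation is the \emph{extent} $\ext K$. Each cluster has a root $o_K$, chosen in $Z$ if $K$ meets $Z$. We write $K(z)$ for the cluster of $z$, and $\partial K$ for the set of closed edges with an endpoint in $K$.

Let $\cC$ be the space of functions that vanish on $Z$ and are constant on clusters. On $\cN$, the \emph{corrector} $\chi$ is the function vanishing on $Z$ for which $F=a+\nabla\chi$ satisfies
\begin{equation}\label{corr}
F=0\ \text{ on open edges},\qquad (F,\nabla\phi)=0\ \text{ for all }\phi\in\cC .
\end{equation}
In the periodic problem we normalize $\chi$ to have average zero. In the capacitor, $u=z_1+\chi$ on $\Lambda$.

\section{Cluster and potential estimates}

This section applies to both problems. Fix $x,y\in T$ and set
\[
\e=\frac1{24},\qquad \wt z=2+\dist(z,\{x,y\}).
\]
For an edge $f$ or a cluster $K$, let $\wt f$ and $\wt K$ be the minimum of $\wt z$ over its vertices. Given $m\geq1$, we call $K$ \emph{large} if $|K|\geq m\wt K^{\e}$, and \emph{small} otherwise.

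\begin{lemma}\label{clusters}
We have $\pr[\cN]\to1$. For each $\lambda\in(0,\tau)$ there are $\delta,C>0$ such that, for all $x,y$ and $m\geq1$,
\begin{equation}\label{expmom}
\ex\Big[\one_{\cN}\exp\sum_{K\text{ large}}\big(\lambda\ext K+\delta|K|\big)\Big]\leq C .
\end{equation}
In particular, $\pr[\cN,\ \text{some cluster is large}]\leq Ce^{-\delta m}$.
\end{lemma}

\begin{proof}
For $0\leq n<s<L/3$, let $U(z,n,s)$ be the increasing event that $z$ belongs to a set of $s$ vertices, of extent $n$, that is connected by open edges. Such a set does not wrap around $T$, so we can use the estimates for $\Z^d$. By \eqref{size}, $\pr[U(z,n,s)]\leq Ce^{-cs}$. The lowest point of the set is within distance $s$ of $z$, so by \eqref{tau} the probability is also at most $C(2s+1)^de^{-\lambda'n}$, for any fixed $\lambda'\in(\lambda,\tau)$. A weighted geometric mean of the two bounds gives, for some $\delta>0$,
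\begin{equation}\label{Ubd}
\pr[U(z,n,s)]\leq Ce^{-\lambda n-3\delta s}.
\end{equation}
Hence $\pr[\cN^c]\leq CL^de^{-cL}+CAe^{-\lambda H}$. By Condition \ref{cond}, this tends to zero if $\lambda$ is close enough to $\tau$.

To each large cluster attach the triple $(z,\ext K,|K|)$, where $z\in K$ minimizes $\wt z$. The corresponding events $U$ occur disjointly. Sum over the possible families of triples and apply the BK inequality \cite[Theorem 2.12]{Gr}. By \eqref{Ubd}, the left side of \eqref{expmom} is at most
\[
\prod_{z\in T}\Big(1+\sum_{s\geq m\wt z^\e}Cse^{-2\delta s}\Big)\leq\exp\Big(C\sum_{z\in T}e^{-\delta\wt z^\e}\Big)\leq C.\qedhere
\]
\end{proof}

The \emph{dipole potential} is the function $g\in\cC$ such that
\begin{equation}\label{gdef}
(\nabla g,\nabla\phi)=\phi(x)-\phi(y)\qquad\text{for all }\phi\in\cC.
\end{equation}
In the periodic problem we normalize it to have median zero. Put
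\[
\rho=\nabla^*\nabla g-\one_{\{x\}}+\one_{\{y\}},
\]
and note that $\nabla^*\nabla g(z)=\sum_{z'\sim z}(g(z)-g(z'))$. By \eqref{gdef}, the sum of $\rho$ over a cluster disjoint from $Z$ is zero. The next lemma is deterministic. Part (b) is the classical truncation argument for Green functions, see \cite{St}.

\begin{lemma}\label{dipole}
The following hold for every $\omega\in\cN$.
\begin{itemize}
\item[(a)] We have $g(y)\leq g\leq g(x)$. If $g_I$ is the truncation of $g$ to an interval $I$, then $\|\nabla g_I\|_2^2\leq|I|$.
\item[(b)] For $s>0$, the set $\{|g|\geq s\}$ has at most $Cs^{-d/(d-2)}$ vertices.
\item[(c)] For $r>0$, we have $\sum_{\wt f\geq r}\nabla g(f)^2\leq Cr^{-1/3}$.
\item[(d)] For every cluster $K$ and every function $\phi$ on $K$,
\[
\Big|\sum_{z\in K\setminus Z}\rho(z)\big(\phi(z)-\phi(o_K)\big)\Big|\leq\osc_K\phi .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{gdef} to $\one\{g>s\}$ if $s\geq0$, and to $\one\{g>s\}-1$ if $s<0$. This computes the flux across the level $s$:
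\begin{equation}\label{flux}
\sum_{z\sim z',\ g(z)>s\geq g(z')}\big(g(z)-g(z')\big)=\one\{g(x)>s\}-\one\{g(y)>s\}.
\end{equation}
The left side is positive when $\min g\leq s<\max g$, which proves the first claim of (a). For the second, integrate \eqref{flux} over $s\in I$ to get $\|\nabla g_I\|_2^2\leq(\nabla g,\nabla g_I)\leq|I|$. Part (b) follows from (a) and \eqref{sob}, applied to $g_{[0,s]}$ and $g_{[-s,0]}$.

Let $s>0$. The indicator of a connected component of $\{g\geq s\}$ belongs to $\cC$, and it makes the left side of \eqref{gdef} positive. Hence the component contains $x$. Likewise, each component of $\{g\leq-s\}$ contains $y$. A connected set has more vertices than its diameter, so (b) gives
\[
|g(z)|\leq C\wt z^{-(d-2)/d}\leq C\wt z^{-1/3}.
\]
Now (c) follows from (a) with $I=[-Cr^{-1/3},Cr^{-1/3}]$.

For (d), use \eqref{flux} at a level just below the value of $g$ on $K$. It shows that the total flux from $K$ to vertices with smaller $g$ is at most $1$, and is $0$ if $y\in K$. Therefore $\sum_{K\setminus Z}\rho^+\leq1$, and symmetrically $\sum_{K\setminus Z}\rho^-\leq1$. After adding a balancing mass at $o_K$, the sum in (d) is the integral of $\phi$ against a difference of two positive measures on $K$ with the same mass, and this mass is at most $1$.
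\end{proof}

\section{A reduction to dipole moments, and proof of Theorems \ref{main} and \ref{tail}}

In this section we work in the capacitor. We state two estimates, whose proofs occupy the rest of the paper, and deduce the theorems from them. For a cluster $K$, define its \emph{dipole moment} relative to $(x,y)$ by
\[
\Pi(K)=\sum_{z\in K\setminus Z}\rho(z)\big(z_1-(o_K)_1\big).
\]
By Lemma \ref{dipole}(d),
\begin{equation}\label{Piext}
|\Pi(K)|\leq\ext K .
\end{equation}

\subsection{A representation of the voltage}
The following is proved in Section \ref{sec-mom}.

\begin{prop}\label{rep}
Let $\{x,y\}$ be an edge of $\Lambda$, let $S\geq1$, and take $m=S^{1/9}$. On $\cN$, outside an event of probability at most $Ce^{-S}$,
\[
\sum_{K\text{ large}}|K|\leq CS\qquad\text{and}\qquad
\Big|u(x)-u(y)-\sum_{K\text{ large}}\Pi(K)\Big|\leq CS^{35/36}.
\]
\end{prop}

\subsection{A block estimate}
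Fix $\gamma\in(0,1/2)$ and $\eta\in(0,\gamma/3)$, and set
\begin{equation}\label{param}
\ell=\lfloor(1-\gamma)\xi\log A\rfloor,\qquad S=(d+1)\log L,\qquad m=S^{1/9}.
\end{equation}
The next lemma is proved in Section \ref{sec-block}. Its constants do not depend on $\gamma$ or $\eta$, although the required size of $L$ does.

\begin{lemma}\label{block}
For each vertex $o$ of the lower electrode there are an edge $\{x,y\}$, at height at most $\xi\log A$ and within distance $C\ell$ of $o$, and an event $\cE_o$, determined by the edges within distance $2\ell^{25}$ of $o$, such that
\[
\pr[\cE_o]\geq e^{-(\tau+C\eta)\ell}
\]
and the following hold on $\cE_o\cap\cN$.
\begin{itemize}
\item[(a)] The clusters $K(x)$ and $K(y)$ are distinct and large. Every other cluster that comes within distance $\ell^{25}$ of $o$ has fewer than $m$ vertices.
\item[(b)] $\Pi(K(x))+\Pi(K(y))\geq(1-C\eta)\ell$.
\end{itemize}
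\end{lemma}

\subsection{Proof of Theorems \ref{main} and \ref{tail}}

\begin{proof}[Proof of Theorem \ref{tail}]
We may assume $\tau v\geq1$. Apply Proposition \ref{rep} with $S=\tau v$, then \eqref{Piext}, and then \eqref{expmom} with some $\lambda'\in(\lambda,\tau)$. This gives
\[
\pr\big[\cN,\ |u(x)-u(y)|>v\big]\leq Ce^{-\tau v}+Ce^{-\lambda'(v-Cv^{35/36})}\leq Ce^{-\lambda v}.
\]
It remains to note that $\pr[\cN_0^c]\leq CL^de^{-cL}\leq Ce^{-\lambda v}$ for $v\leq\sqrt L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{clusters} excludes a short circuit. The upper bound in \eqref{mainbd} follows from Theorem \ref{tail}, with $\lambda(1+\gamma)\xi>1$, and a union bound over the at most $CAH$ edges of $\Lambda$.

For the lower bound use the parameters \eqref{param}. Choose $cA\ell^{-25(d-1)}$ vertices of the lower electrode at mutual distances larger than $5\ell^{25}$. The corresponding events $\cE_o$ are independent, and each has probability at least $A^{-(1-\gamma)(1+C\eta\xi)}$. If $\eta$ is small enough, one of them occurs with probability tending to one. By the choice of $S$, also with probability tending to one, $\cN$ occurs and the conclusion of Proposition \ref{rep} holds for all edges at once.

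Suppose all this happens, and let $\{x,y\}$ be the edge attached to an event $\cE_o$ that occurs. Any large cluster $K$ satisfies $m\wt K^{1/24}\leq|K|\leq CS$. Hence $\wt K\leq C\ell^{24}$, and $K$ comes within distance $\ell^{25}$ of $o$. By Lemma \ref{block}(a), the large clusters are exactly $K(x)$ and $K(y)$. By Lemma \ref{block}(b),
\[
V\geq u(x)-u(y)\geq(1-C\eta)\ell-CS^{35/36}.
\]
Since $\gamma$ and $\eta$ can be taken arbitrarily small, the lower bound follows.
\end{proof}

\section{Comparison of configurations}

This section applies to both problems. Let $\omega\in\cN$. We first extend $F$ and $\nabla g$ to flows through the metal.

Suppose that an edge function $b$ and a vertex function $\sigma$ satisfy $(b,\nabla\phi)=\sum_z\sigma(z)\phi(z)$ for all $\phi\in\cC$. Then $\sigma-\nabla^*b$ sums to zero on each cluster disjoint from $Z$. In each cluster, route this function to the root along a spanning tree, chosen by some fixed rule. We obtain an edge function $b^\circ$, supported on these trees, with $\nabla^*(b+b^\circ)=\sigma$ off $Z$. On the tree of $K$ it is bounded by $\sum_{K\setminus Z}|\sigma-\nabla^*b|$.

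Define $J=F^\circ$, with $\sigma=0$, and $\theta=(\nabla g)^\circ$, with $\sigma=\one_{\{x\}}-\one_{\{y\}}$. For every $\phi$ vanishing on $Z$,
\begin{equation}\label{flows}
(F+J,\nabla\phi)=0,\qquad(\nabla g+\theta,\nabla\phi)=\phi(x)-\phi(y).
\end{equation}
For an open edge $f$ of a cluster $K$,
\begin{equation}\label{flowbd}
|J(f)|\leq2\sum_{f'\in\partial K}|F(f')|,\qquad
|\theta(f)|\leq2\sum_{f'\in\partial K}|\nabla g(f')|+2\cdot\one\{\wt K=2\}.
\end{equation}
Put
\[
\alpha(f)=|\nabla g(f)|+|\theta(f)|\,\one\{f\text{ is an open edge of a small cluster}\}.
\]

Now let $\tilde\omega\in\cN$ be a second configuration, with corresponding $\tilde\chi,\tilde F,\tilde J$ and $\tilde u=z_1+\tilde\chi$. Let $\Delta$ be the set of edges on which $\omega$ and $\tilde\omega$ differ. Clusters, $g$, $\rho$, $\theta$ and $\alpha$ always refer to $\omega$.

\begin{lemma}\label{compare}
We have
\[
\chi(x)-\chi(y)=\tilde\chi(x)-\tilde\chi(y)+\sum_{K\text{ large}}\ \sum_{z\in K\setminus Z}\rho(z)\big(\tilde u(z)-\tilde u(o_K)\big)+\mathcal R,
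\]
where $|\mathcal R|\leq\sum_{f\in\Delta}\alpha(f)\big(|\tilde F(f)|+|\tilde J(f)|\big)$.
\end{lemma}

\begin{proof}
Apply the second identity in \eqref{flows} to $\phi=\chi-\tilde\chi$, whose gradient is $F-\tilde F$. By \eqref{corr}, $(\nabla g,F)=(\theta,F)=0$. The first identity in \eqref{flows}, for $\tilde\omega$ and $\phi=g$, gives $-(\nabla g,\tilde F)=(\nabla g,\tilde J)$. Hence
\[
\chi(x)-\chi(y)-\big(\tilde\chi(x)-\tilde\chi(y)\big)=(\nabla g,\tilde J)-(\theta,\tilde F).
\]
An edge contributes to $(\nabla g,\tilde J)$ only if it is closed in $\omega$ and open in $\tilde\omega$. It contributes to $(\theta,\tilde F)$ only if the reverse holds. Let $\mathcal R$ consist of $(\nabla g,\tilde J)$ and the part of $-(\theta,\tilde F)$ coming from small clusters. It satisfies the stated bound.

On a large cluster $K$, write $\tilde F=\nabla(\tilde u-\tilde u(o_K))$ and sum by parts. Since $\nabla^*\theta=-\rho$ off $Z$, and $\tilde u=\tilde u(o_K)$ on $K\cap Z$, this gives the remaining terms.
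\end{proof}

\begin{lemma}\label{weight}
For all $\omega\in\cN$ and $m,R\geq1$,
\[
\Big(\sum_{\wt f\geq R}\wt f^{2\e}\alpha(f)^2\Big)^{1/2}\leq Cm^2R^{-1/12}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{dipole}(c) and a dyadic decomposition,
\begin{equation}\label{wg}
\sum_{\wt f\geq r}\wt f^{1/6}\nabla g(f)^2\leq Cr^{-1/6},\qquad r>0.
\end{equation}
This handles the term $|\nabla g|$ in $\alpha$.

Let $K$ be a small cluster. Then $|K|<m\wt K^\e$, and $\wt f\leq2m\wt K$ for its edges $f$. Its spanning tree has fewer than $|K|$ edges, and $|\partial K|\leq2d|K|$. By \eqref{flowbd}, the Cauchy--Schwarz inequality and $4\e=1/6$,
\[
\sum_{f\text{ in }K}\wt f^{2\e}\theta(f)^2\leq Cm^{3}\wt K^{1/6}\Big(\sum_{f'\in\partial K}\nabla g(f')^2+\one\{\wt K=2\}\Big).
\]
Only clusters with $\wt K\geq R/(2m)$ contribute to the sum in the lemma, and $\wt{f'}\geq\wt K/2$ for $f'\in\partial K$. By \eqref{wg}, their total contribution is at most $Cm^3(R/m)^{-1/6}$.
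\end{proof}

To choose $\tilde\omega$, we use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Ta}, in the following form. Let $\cG$ be a nonempty set of configurations, and let $t>0$. Say that $\omega$ is \emph{$t$-close} to $\cG$ if, for every nonnegative edge function $b$, there is $\tilde\omega\in\cG$ with $\sum_{f\in\Delta}b(f)\leq t\|b\|_2$. Then
\begin{equation}\label{tal}
\pr[\omega\text{ is not $t$-close to }\cG]\leq e^{-t^2/4}/\pr[\cG].
\end{equation}
Note that $b$ is allowed to depend on $\omega$.

\section{Moment bounds for the corrector, and proof of Proposition \ref{rep}}\label{sec-mom}

We write $\|X\|_{L^r}=\ex[|X|^r\one_{\cN}]^{1/r}$, and take $L$ so large that $\pr[\cN]\geq9/10$ in both problems. The first lemma upgrades a second moment bound.

\begin{lemma}\label{boot}
In either problem, suppose that $\max_f\|F(f)\|_{L^2}\leq C_0$. Then the following hold for all $x,y\in T$, with constants that may depend on $C_0$.
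\begin{itemize}
\item[(a)] There is $C$ such that the event
\[
\cG=\cN\cap\big\{|F(f)|+|J(f)|\leq C\wt f^\e\text{ for all }f\big\}
\]
satisfies $\pr[\cN\setminus\cG]\leq1/10$.
\item[(b)] With $X=\chi(x)-\chi(y)$, we have $\|X-\ex[X\mid\cN]\|_{L^r}\leq C_r$ for every $r\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{flowbd}, the Cauchy--Schwarz inequality and \eqref{size}, for each $r\geq1$,
\begin{equation}\label{JF}
\|J(f)\|_{L^r}\leq2\sum_{f'}\|F(f')\|_{L^{2r}}\,\pr\big[\cN,\ |K(f^-)|\geq\dist(f,f')\big]^{\frac1{2r}}
\leq C_r\max_{f'}\|F(f')\|_{L^{2r}}.
\end{equation}
Let $q=(d+1)/\e$ and
\[
M=\max_f\big\||F(f)|+|J(f)|\big\|_{L^q}.
\]
This is finite because the probability space is finite. Since $\sum_f\wt f^{-d-1}\leq C$, Markov's inequality shows that (a) holds with the bound $CM\wt f^\e$. We prove that $M\leq C$.

Fix an edge $e$ and $R\geq3$, and take $x=e^+$, $y=e^-$. Let $\cG_R$ be the subset of $\cN$ on which
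\[
|F(f)|+|J(f)|\leq CM\wt f^\e\ \text{ for all }f,\qquad
\sum_{\wt f<R}\big(|F(f)|+|J(f)|\big)\leq CR^d .
\]
By the hypothesis and \eqref{JF} with $r=1$, we can choose $C$ so that $\pr[\cG_R]\geq1/2$.

Let $m\geq1$, and suppose that $\omega\in\cN$ has no large cluster and is $m$-close to $\cG_R$. By Lemma \ref{clusters} and \eqref{tal}, this excludes a part of $\cN$ of probability at most $Ce^{-cm}$. Choose $\tilde\omega\in\cG_R$ for the weights
\[
b(f)=\wt f^\e\alpha(f)\one\{\wt f\geq R\},
\]
and apply Lemma \ref{compare}. Lemma \ref{weight} gives $\alpha\leq Cm^2$ everywhere, so the edges with $\wt f<R$ contribute at most $Cm^2R^d$ to $\mathcal R$. The other edges contribute at most $CMm\|b\|_2\leq CMm^3R^{-1/12}$. Since $|\tilde F(e)|\leq CR^d$, we get
\[
|F(e)|\leq Cm^3\big(R^d+MR^{-1/12}\big).
\]
As $m\geq1$ is arbitrary, $\|F(e)\|_{L^{2q}}\leq C(R^d+MR^{-1/12})$. Take the maximum over $e$ and use \eqref{JF} to obtain
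\[
M\leq C\big(R^d+MR^{-1/12}\big),
\]
with $C$ independent of $R$. Taking for $R$ a large constant gives $M\leq C$, which proves (a).

For (b), let $\mu$ be a median of $X$ given $\cN$. The events $\cG\cap\{X\leq\mu\}$ and $\cG\cap\{X\geq\mu\}$ have probability at least $1/4$. Suppose that $\omega\in\cN$ has no large cluster and is $m$-close to both. Lemmas \ref{compare} and \ref{weight}, with the weights $\wt f^\e\alpha(f)$, give $|X-\mu|\leq Cm^3$. Thus $\pr[\cN,\ |X-\mu|>Cm^3]\leq Ce^{-cm}$ for all $m\geq1$, and (b) follows.
\end{proof}

We check the hypothesis first in the periodic problem, where translation invariance is available, and then transfer it to the capacitor.

\begin{lemma}\label{incr}
In both problems, $\max_f\|F(f)\|_{L^2}\leq C$. In the capacitor, for all $r\geq1$ and $z,z'\in\Lambda$,
\begin{equation}\label{half-order}
\|\chi(z)-\chi(z')\|_{L^r}\leq C_r\dist(z,z')^{1/2}.
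\end{equation}
\end{lemma}

\begin{proof}
Write $\chi^0$ and $F^0$ for the periodic corrector and its field. By \eqref{corr}, $F^0$ has the least $\ell^2$ norm among the fields $a+\nabla\phi$ that vanish on open edges. One such field is given by $\phi(z)=(o_K)_1-z_1$ for $z\in K$, and it is bounded at $f$ by $1+|K(f^+)|+|K(f^-)|$. Hence $\ex[\|F^0\|_2^2\one_{\cN_0}]\leq C|T|$. By translation invariance, $\max_f\|F^0(f)\|_{L^2}\leq C$.

Translation invariance also gives $\ex[\chi^0(x)-\chi^0(y)\mid\cN_0]=0$. Apply Lemma \ref{boot}(b) and average over $y$. Since $\chi^0$ has average zero,
\begin{equation}\label{chi0}
\max_x\ex\big[\chi^0(x)^4\one_{\cN_0}\big]\leq C .
\end{equation}

We turn to the capacitor, and put $v=\chi-\chi^0$ on $\cN$. A function in the space $\cC$ of the capacitor is also constant on the clusters of the full configuration. Therefore $(\nabla v,\nabla\phi)=0$ for all $\phi\in\cC$. Moreover, $v$ is constant on the clusters of the capacitor, and $v=-\chi^0$ on $Z$.

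Let $v'$ equal $v$ on the clusters that meet $Z$, and $0$ elsewhere. Then $v-v'\in\cC$. Summing over the edges of $\Lambda$, we obtain
\[
\sum_{f}\nabla v(f)^2\leq\sum_f\nabla v'(f)^2\leq C\sum_{z\in\Lambda\cap Z}|K(z)|\,\chi^0(z)^2 .
\]
By \eqref{size} and \eqref{chi0}, the expectation of the right side on $\cN$ is at most $CA$. The event $\cN$ and the law of $v$ are invariant under the $A$ horizontal translations. Hence
\begin{equation}\label{column}
\sum_{f\in\mathcal F}\|\nabla v(f)\|_{L^2}^2\leq C
\end{equation}
for any set $\mathcal F$ of edges of $\Lambda$ no two of which are horizontal translates of each other. Since $F=F^0+\nabla v$ on $\Lambda$, and $F=a$ on the other edges, the first claim follows.

The mean $\ex[\chi(z)\one_\cN]$ depends only on $z_1$. Apply \eqref{column} and the Cauchy--Schwarz inequality along a vertical path, and use \eqref{chi0}. This gives
\[
\big|\ex[\chi(z)-\chi(z')\mid\cN]\big|\leq C+C|z_1-z'_1|^{1/2}.
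\]
Together with Lemma \ref{boot}(b), this proves \eqref{half-order}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rep}]
Let $\cG$ be the event in Lemma \ref{boot}(a), and let $\cG'$ be its subset on which
\begin{equation}\label{holder}
|\chi(z)-\chi(z')|\leq C\wt z^{\e/4}\dist(z,z')^{3/4}\qquad\text{for all }z,z'\in\Lambda .
\end{equation}
By \eqref{half-order} with $r=4(d+1)/\e$, Markov's inequality and a union bound, we can choose $C$ so that $\pr[\cG']\geq1/2$. By \eqref{expmom} and \eqref{tal}, outside a part of $\cN$ of probability at most $Ce^{-S}$, we have $\sum_{K\text{ large}}|K|\leq CS$ and $\omega$ is $2\sqrt S$-close to $\cG'$.

For such $\omega$, choose $\tilde\omega\in\cG'$ for the weights $\wt f^\e\alpha(f)$. Then $|\tilde u(x)-\tilde u(y)|\leq C$, and Lemma \ref{weight} gives
\[
|\mathcal R|\leq Cm^2\sqrt S=CS^{13/18}.
\]
In Lemma \ref{compare}, write $\tilde u=z_1+\tilde\chi$ in the sum over large clusters. The part $z_1$ gives $\sum\Pi(K)$. By Lemma \ref{dipole}(d), the part $\tilde\chi$ contributes at most $\sum\osc_K\tilde\chi$.

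A large cluster lies in $\Lambda$ and satisfies $\wt K^\e\leq|K|/m$. Using \eqref{holder} with $z\in K$ minimizing $\wt z$, we get
\[
\sum_{K\text{ large}}\osc_K\tilde\chi\leq C\sum_{K\text{ large}}(|K|/m)^{1/4}|K|^{3/4}\leq Cm^{-1/4}S=CS^{35/36}.\qedhere
\]
\end{proof}

\section{Construction of the defect, and proof of Lemma \ref{block}}\label{sec-block}

We work in the capacitor, with the parameters \eqref{param}. Constants written $C$ or $c$ do not depend on $\gamma$ or $\eta$, and $o(\cdot)$ refers to $L\to\infty$ with $\gamma,\eta$ fixed. Put
\[
n=\lfloor\eta\ell\rfloor,\qquad k=\lfloor\eta^3\ell\rfloor,\qquad
\kappa=\begin{cases}\ell/\log\ell,&d=3,\\ \ell,&d\geq4.\end{cases}
\]
Up to constants, $\kappa$ is the capacity of a segment of length $\ell$. Note that $(1+3\eta)\ell\leq\xi\log A<H$.

\subsection{The two conductors}
By \eqref{size}, we can fix $C_1\geq1$ such that, in $\Z^d$, $\pr[|K(0)|>C_1\ell]\leq e^{-3\tau\ell}$. Consider percolation in the half-space $\{z_1\geq0\}$, with the edges of the boundary plane closed. Let $K_0$ be the cluster of a boundary vertex, and let $h$ be its maximal height.

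If $0\leftrightarrow\ell\eo$ in $\Z^d$ and $|K(0)|\leq C_1\ell$, cut a connecting path at its last visit to height $0$. There are at most $(2C_1\ell+1)^{d-1}$ choices for this vertex. By \eqref{tau}, therefore,
\begin{equation}\label{half}
\pr[h\geq\ell,\ |K_0|\leq C_1\ell]\geq e^{-\tau\ell-o(\ell)}.
\end{equation}
Also by \eqref{tau}, $\pr[h>(1+\eta)\ell]\leq e^{-\tau(1+\eta)\ell+o(\ell)}$. So \eqref{half} remains true with the added restriction $h\leq(1+\eta)\ell$. The restricted event has the same probability for the cluster of $o$ in the capacitor.

There are polynomially many positions for a highest point of $K_0$. Hence there is a vertex $y^0$, at height between $\ell$ and $(1+\eta)\ell$, with the following property. With probability at least $e^{-\tau\ell-o(\ell)}$, the cluster $K_0$ of $o$ has at most $C_1\ell$ vertices and $y^0$ is one of its highest points. Put
\[
W=\{y^0+j\eo:1\leq j\leq k\},\qquad B=\{y^0+j\eo:k<j\leq k+n\},
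\]
and let $y=y^0+k\eo$ and $x=y+\eo$.

Now open the vertical edges from $y^0$ to $y$ and those inside $B$, and close all other edges incident to $W\cup B$. At most $4d\eta\ell$ edges are involved, so this costs a factor at least $\min(p,1-p)^{4d\eta\ell}$ in probability. We conclude that the following event $\cE'$ has probability at least $e^{-(\tau+C\eta)\ell}$:
\begin{quote}
$B$ is a cluster, and the cluster of $o$ is $K=K_0\cup W$, where $K_0$ is a connected set of at most $C_1\ell$ vertices that contains $o$ and has $y^0$ as a highest point.
\end{quote}

\subsection{Test functions and the event $\cE_o$}
Let $r_0=\ell^{1/4}$. Define
\[
\psi(r)=\Big(1-\frac{\log(1+r)}{\log(1+r_0)}\Big)^+\ \text{ if }d=3,\qquad\psi(r)=\one\{r=0\}\ \text{ if }d\geq4,
\]
and, on $\cE'$,
\[
\phi_1(z)=\psi(\dist(z,W))\,\one\{z_1\leq y_1\},\qquad\phi_2(z)=\psi(\dist(z,K_0)).
\]
Both functions are nonnegative and vanish on $B$. We have $\phi_1=1$ on $W$ and $\phi_2=1$ on $K_0$.

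If $d=3$, $Y$ is connected and $1\leq r\leq|Y|$, then at most $C|Y|r^2$ vertices lie within distance $r$ of $Y$. Summing over dyadic $r\leq2r_0$ gives
\[
\|\nabla\psi(\dist(\cdot,Y))\|_2^2\leq C|Y|\kappa/\ell\qquad\text{for }Y=W,K_0.
\]
For $d\geq4$ this bound is immediate. The indicator in $\phi_1$ adds at most $Cr_0^2=o(\kappa)$ to the energy. Hence
\begin{equation}\label{phien}
\|\nabla\phi_1\|_2^2\leq C\eta^3\kappa,\qquad\|\nabla\phi_2\|_2^2\leq C\kappa .
\end{equation}

Call the clusters other than $K$ and $B$ \emph{background} clusters. Let $D(f)$ be the largest size of a background cluster containing an endpoint of $f$, with $D(f)=1$ if there is none. Let $\cE_o$ be the subset of $\cE'$ on which
\begin{itemize}
\item[(i)] every background cluster that comes within distance $\ell^{25}$ of $o$ has fewer than $m$ vertices;
\item[(ii)] $\sum_{\dist(f,o)\leq5C_1\ell}D(f)^{2d}\leq C_2\ell^d$;
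\item[(iii)] $\sum_fD(f)^2\nabla\phi_j(f)^2\leq C_2\|\nabla\phi_j\|_2^2$ for $j=1,2$.
\end{itemize}

Condition on $K$ and on the edges incident to $K\cup B$. The remaining edges are independent, and $\phi_1,\phi_2$ are now deterministic. By \eqref{size}, condition (i) holds with probability $1-o(1)$, and each moment of $\min(D(f),m)$ is bounded. By Markov's inequality, $\pr[\cE_o\mid\cE']\geq1/2$ for a suitable constant $C_2$.

Because of (i), the event $\cE_o$ is determined by the edges within distance $2\ell^{25}$ of $o$. Since $|K|$ and $|B|$ are at least $2m$, both clusters are large. This proves all of Lemma \ref{block} except part (b).

\subsection{The flux into the long cluster}
Let $\omega\in\cE_o\cap\cN$. Since $K$ meets $Z$, we have $g=0$ on $K$. By Lemma \ref{dipole}(a), $0\leq g\leq g(x)$, and $g=g(x)$ on $B$. For $z\in K$, let $i(z)=\sum_{z'\sim z}g(z')\geq0$ be the flux into $z$, and put
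\[
Q_1=\sum_{z\in W}i(z),\qquad Q_2=\sum_{z\in K_0}i(z).
\]
We may take $x$ as the root of $B$. Since $\rho\geq0$ on $B\setminus\{x\}$, we get $\Pi(B)\geq0$. On $K$ we have $\rho=\one_{\{y\}}-i$, and all heights lie in $[0,y_1]$. Hence
\[
\Pi(K)\geq y_1(1-Q_1-Q_2).
\]
As $y_1\geq\ell$, it remains to show that $Q_1+Q_2\leq C\eta$.

We first bound the energy of $g$. The mean zero Green function of $T$ is at most $C(1+\dist(z,z'))^{2-d}$, so its average over $z,z'\in B$ is at most $C/(\eta\kappa)$. By the Cauchy--Schwarz inequality, the averages of $g$ over $B$ and over $T$ differ by at most $C(\eta\kappa)^{-1/2}\|\nabla g\|_2$. By \eqref{sob}, the average over $T$ is at most $CL^{1-d/2}\|\nabla g\|_2$, which is of smaller order. Finally, $\|\nabla g\|_2^2=g(x)$ by \eqref{gdef}. Therefore
\begin{equation}\label{gen}
\|\nabla g\|_2^2\leq\frac{C}{\eta\kappa}.
\end{equation}

For a function $\phi$, let $\hat\phi$ be obtained by replacing $\phi$, on each background cluster, by its minimum over that cluster. The squared oscillation of $\phi$ on a cluster $Y$ is at most $|Y|$ times its energy on the open edges of $Y$, and $|\partial Y|\leq2d|Y|$. Thus $\|\nabla\hat\phi\|_2^2\leq C\sum_fD(f)^2\nabla\phi(f)^2$. By (iii), the bounds \eqref{phien} hold for $\hat\phi_1$ and $\hat\phi_2$ as well.

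Consider the sum $(\nabla g,\nabla\hat\phi_j)=\sum_z\hat\phi_j(z)\nabla^*\nabla g(z)$. The cluster $B$ contributes nothing, because $\hat\phi_j=0$ there. A background cluster disjoint from $Z$ contributes nothing, because $\hat\phi_j$ is constant on it and $\rho$ sums to zero. At all other vertices $g=0$, so $\nabla^*\nabla g\leq0$. It follows that
\begin{equation}\label{Qj}
Q_j\leq|(\nabla g,\nabla\hat\phi_j)|,\qquad j=1,2.
\end{equation}
By \eqref{phien} and \eqref{gen}, this already gives $Q_1\leq C\eta$.

For $Q_2$ we need to know that $g$ has little energy away from $B$. Let
\[
b=\eta^2/\kappa,\qquad G=(g-b)^+,\qquad \zeta_0=\min\{1,4\dist(\cdot,B)/k\},\qquad\zeta=\hat\zeta_0 .
\]
Then $\zeta=0$ on $B$ and $|\nabla\zeta(f)|\leq CD(f)/k$. By (i), $\zeta=1$ at distance at least $k/2$ from $B$.

The function $\zeta^2G$ belongs to $\cC$ and vanishes at $x$ and $y$, so $(\nabla g,\nabla(\zeta^2G))=0$. On every edge $f$ we have
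\begin{gather*}
\nabla G\,\nabla(\zeta^2G)\leq\nabla g\,\nabla(\zeta^2G),\\
\nabla(\zeta G)^2=\nabla G\,\nabla(\zeta^2G)+G(f^+)G(f^-)\,\nabla\zeta(f)^2,
\end{gather*}
where $\nabla(\zeta G)^2$ is the square of $\nabla(\zeta G)(f)$. Let $\mathcal F$ be the set of edges within distance $k$ of $B$ that have both endpoints in $\{g>b\}$. Summing over $f$ and using H\"older's inequality,
\[
\|\nabla(\zeta G)\|_2^2\leq\frac{C}{k^2}\sum_{f\in\mathcal F}G(f^+)G(f^-)D(f)^2
\leq\frac{C}{k^2}\,\|G\|_{2^*}^2\Big(\sum_{f\in\mathcal F}D(f)^d\Big)^{2/d}.
\]
By \eqref{sob} and \eqref{gen}, $\|G\|_{2^*}^2\leq C/(\eta\kappa)$. By (ii), the Cauchy--Schwarz inequality and Lemma \ref{dipole}(b),
\[
\Big(\sum_{f\in\mathcal F}D(f)^d\Big)^{2/d}\leq C\ell\,|\mathcal F|^{1/d}\leq C\ell\,(\kappa/\eta^2)^{1/(d-2)}=o(\ell^2).
\]
In dimension three, the last step uses the logarithm in the definition of $\kappa$. Since $k$ is of order $\ell$ for fixed $\eta$, we conclude that $\|\nabla(\zeta G)\|_2^2=o(1/\kappa)$.

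Every edge on which $\nabla\hat\phi_2\neq0$ lies within distance $r_0+1$ of $K_0$, and hence at distance at least $k/2$ from $B$. On such an edge $\nabla g=\nabla g_{[0,b]}+\nabla(\zeta G)$. By \eqref{Qj}, Lemma \ref{dipole}(a) and \eqref{phien},
\[
Q_2\leq\big(\sqrt b+o(\kappa^{-1/2})\big)\,C\sqrt\kappa\leq C\eta+o(1).
\]
This completes the proof of Lemma \ref{block}. \qed

\end{document}
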